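\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{{\cal C}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
{\Large The most symmetric laws of nonlinear electrodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
ModMax electrodynamics is known to be singled out by conformal and duality
invariance, given a Minkowski metric and a variational principle. We assume
none of these. A local constitutive law with positive energy for weak fields
has at most 17 symmetries at a generic point, and any 12 force it to be locally
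Poincar\'e invariant. The only possible numbers above 11 are 12, 16 and 17, and
we identify the laws in each case. Those with 17 symmetries form a family with
one complex parameter, whose Lagrangian members are the ModMax theories.
\end{abstract}

The vacuum Maxwell equations admit fifteen conformal transformations
\cite{Bateman,Cunningham}, the duality rotation \cite{Rainich}, and a rescaling
of the field, seventeen parameters in all. Bandos, Lechner, Sorokin, and
Townsend \cite{Bandos} found a nonlinear theory with the same symmetries, now
called ModMax, and established its uniqueness in the Hamiltonian formalism, up
to the degenerate theory of Bia{\l}ynicki-Birula \cite{BB}. Kosyakov
\cite{Kosyakov} gave a short Lagrangian derivation and described these
symmetries as the maximum allowable. A third derivation appears in
Ref.~\cite{Ayon}. All three start from a metric, an action, and the group to be
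preserved. Is seventeen still the maximum when none of these is prescribed? If
so, which theories attain it, and which come next?

Parts of this problem have been studied before. The constitutive laws
compatible with a \emph{given} Poincar\'e or conformal group, Lagrangian or
not, are described in Refs.~\cite{Fushchich,Duplij}. The symmetries of the
metric-free field equations were examined in Ref.~\cite{Delphenich}. For
\emph{linear} laws, a light cone can be deduced from a closure relation
\cite{Obukhov} or from the absence of birefringence \cite{Lammerzahl}, and its
signature is tied to the sign of the energy \cite{Itin}. We will show that, for
nonlinear laws as well, the metric, the conformal group, and duality all follow
from counting symmetries. The method of counting by jets is that used for
symmetry gaps in differential geometry \cite{Kruglikov}. Here, however, no
geometric structure is given, and one has to be extracted from the energy.

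We begin with the equations
\begin{equation}
dF=0\,,\qquad dG=0\,,\qquad G=\chi_x(F)
\label{field}
\end{equation}
for a pair of two-forms $\Phi=(F,G)$ on a four-manifold $M$ with no metric.
The function $\chi_x$ is continuous on an open set
$U_x\subset\Lambda^2T^*_xM$ whose closure contains a neighborhood of zero.
This allows for ModMax, whose constitutive function is singular at null fields.
We identify the law with the closure $\C_x$ of the graph of $\chi_x$, and call
the elements of $\C_x$ states. The only regularity in $x$ that we need is that
the union of the $\C_x$ be closed. A basis of $T_xM$ gives the splitting
\begin{equation}
F=E_i\,dx^i\wedge dt+\tfrac12\epsilon_{ijk}B_i\,dx^j\wedge dx^k,\quad
G=-H_i\,dx^i\wedge dt+\tfrac12\epsilon_{ijk}D_i\,dx^j\wedge dx^k,
\label{split}
\end{equation}
and the norms $|F|^2={\bf E}^2+{\bf B}^2$, $|G|^2={\bf D}^2+{\bf H}^2$,
$|\Phi|^2=|F|^2+|G|^2$. Our one physical assumption is that each $x$ has some
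basis and some $c>0$ for which
\begin{equation}
W\equiv{\bf E}\cdot{\bf D}+{\bf B}\cdot{\bf H}\ \ge\ c\,|\Phi|^2
\label{positive}
\end{equation}
whenever $F\in U_x$ is sufficiently weak. In a linear medium $W$ is twice the
energy density.

A \emph{symmetry} is a pair $(X,A)$, where $X$ is a smooth vector field on an
open set and $A$ is a constant real $2\times2$ matrix acting on $(F,G)$, such
that the flow $\varphi_t$ of $X$ obeys
\begin{equation}
e^{tA}\,\varphi_t^*\,\C_{\varphi_t(x)}=\C_x\,.
\label{symmetry}
\end{equation}
Symmetries send solutions to solutions. They form a Lie algebra, since they are
vector fields whose flows preserve a closed set. We denote by $\fg_x$ the
algebra of their germs at $x$. At the end we show that, for smooth
nondegenerate laws, this definition omits only those point symmetries of the
forms $dF$, $dG$ which displace the zero field.

The laws with the most symmetry will turn out to be the following. In
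Minkowski space, every non-null $F$ has a frame in which ${\bf E}$ and
${\bf B}$ lie along the third axis. Let ${\bf D}$ and ${\bf H}$ lie along the
same axis, with components related by
\begin{equation}
D+iB=n\,(E+iH)\,,\qquad n=n_1+in_2\,,\quad n_1>0\,.
\label{n-law}
\end{equation}
For real $n$ this is the form of ModMax given in Ref.~\cite{Ayon}. Solving
Eq.~(\ref{n-law}), we have
\begin{equation}
D=\frac{|n|^2E-n_2B}{n_1}\,,\qquad H=\frac{B-n_2E}{n_1}\,.
\label{n-solved}
\end{equation}
In an arbitrary frame, ${\bf D}=\varepsilon{\bf E}+\vartheta{\bf B}$ and
${\bf H}=\varepsilon{\bf B}-\vartheta{\bf E}$, that is,
$G=\varepsilon\,{}^*\!F+\vartheta F$, where
\begin{equation}
\varepsilon=\frac{|n|^2+1}{2n_1}
-\frac{(|n|^2-1){\cal S}+2n_2{\cal P}}{2n_1\sqrt{{\cal S}^2+{\cal P}^2}}\,,
\qquad
\vartheta=\frac{(|n|^2-1){\cal P}-2n_2{\cal S}}{2n_1\sqrt{{\cal S}^2+{\cal P}^2}}\,,
\label{n-covariant}
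\end{equation}
with ${\cal S}={\bf B}^2-{\bf E}^2$ and ${\cal P}=2\,{\bf E}\cdot{\bf B}$.
We call this law $\C(n)$. Both coefficients are bounded, and $\varepsilon$ has
a positive lower bound. Since $W=\varepsilon|F|^2$, condition (\ref{positive})
holds. The law is conformally invariant and, by Eq.~(\ref{n-law}), invariant
under multiplication of $G+iF$ by any nonzero complex number. It therefore has
at least 17 symmetries.

Let us call a law homogeneous if it is invariant under $\Phi\to\lambda\Phi$ for
all $\lambda>0$. Our result is the following.

\medskip\noindent
{\it For any law obeying {\rm(\ref{positive})}, there is an open dense subset
of $M$ on which $\dim\fg_x\le17$. Suppose that $\dim\fg_x\ge12$ at a point $x$
of this subset. Then the law is Poincar\'e invariant in suitable coordinates
near $x$. After a replacement $G\to pG+p'F$, with constants $p>0$ and $p'$,
exactly one of the following holds near $x$:

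{\rm(a)} $\dim\fg_x=17$, and the law is $\C(n)$ for some $n$;

{\rm(b)} $\dim\fg_x=16$, and the law is homogeneous, hence conformally
invariant, but is not of type {\rm(a)};

{\rm(c)} $\dim\fg_x=12$, and the law is not homogeneous, but is invariant under
$G+iF\to e^{(\alpha+i)\theta}(G+iF)$ for some real $\alpha$ and all real
$\theta$.

\noindent
Conversely, a Poincar\'e invariant law obeying {\rm(\ref{positive})} with one
of these properties has the stated number of symmetries.}
\medskip

The replacement of $G$ amounts to a choice of the coupling constant and the
theta angle. The proof rests on four assertions, (I)--(IV), about a single
point $x$.

Put $V=T_xM$. Let $K$ be the tangent cone of $\C_x$ at zero, that is, the set
of limits of $\lambda_m\Phi_m$ with $\lambda_m>0$, $\Phi_m\in\C_x$,
$\Phi_m\to0$. This is a closed cone, and (\ref{positive}) holds on all of it.
Moreover, \emph{every two-form $F$ occurs in some state of $K$}. To see this,
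choose $F_m\in U_x$ with $mF_m\to F$. The sequence $m\chi_x(F_m)$ is bounded by
(\ref{positive}), so it has a convergent subsequence.

Let $\Gamma$ be the identity component of the group of pairs
$(g,A)\in{\rm GL}(V)\times{\rm GL}(2,\R)$ for which $\Phi\mapsto g^*A\Phi$
preserves $K$. Let $\fh$ be the projection of its Lie algebra to
$\mathfrak{gl}(V)$. Since $K$ is a cone, $1\in\fh$.

For $a\in\mathfrak{gl}(V)$ we write $(a\cdot F)(u,w)=F(au,w)+F(u,aw)$ and
define
\begin{equation}
W_a(\Phi)\;dx^1\wedge dx^2\wedge dx^3\wedge dt
=\bigl(2\,a\cdot F-(\tr a)F\bigr)\wedge G\,.
\label{Wa}
\end{equation}
If $a=v\otimes\xi$ is the map $u\mapsto\xi(u)v$, then
$a\cdot F=\xi\wedge i_vF$. In particular, $W_a=W$ for $a=\partial_t\otimes dt$.
The identity $a\cdot(F\wedge G)=(\tr a)\,F\wedge G$ shows that $W_a$ is
antisymmetric in $F$ and $G$, so that
\begin{equation}
W_a(g^*A\Phi)=\det g\,\det A\;W_{gag^{-1}}(\Phi)\,.
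\label{covariance}
\end{equation}

\medskip\noindent
{\it {\rm(I)} There is a matrix $J$ with $J^2=-1$ such that $A\in\R1\oplus\R J$
for every element $(a,A)$ of the Lie algebra of\/ $\Gamma$.}
\medskip

Let $\Phi\in K$, and let $(F_1,F_2)=R\Phi$ with $R\in{\rm SO}(2)$. Equations
(\ref{positive}) and (\ref{covariance}) give $c|\Phi|^2\le|F_1||F_2|$, whence
$c\le\frac12$ and
\begin{equation}
c\,|\Phi|\le|F_1|\,,\qquad c\,|\Phi|\le|F_2|\,.
\label{comparable}
\end{equation}
Take $(g,A)\in\Gamma$ and write $A=R'\,{\rm diag}(\sigma_1,\sigma_2)R$, with
rotations $R,R'$ and $\sigma_1\ge\sigma_2>0$. Applying (\ref{comparable}) to
the state $g^*A\Phi$, we obtain
\begin{equation}
c\,\sigma_1|g^*F_1|\le\sigma_2\,\|g^*\|\,|\Phi|\,.
\label{singular}
\end{equation}
There is a unit two-form $Y$ such that $|g^*F_1|\ge\|g^*\|\,|(Y,F_1)|$ for all
$F_1$, where the parentheses denote the Euclidean product. Also, $W=(IF,G)$
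with $I$ orthogonal and $(IF,F)=0$.

Write $F_1=\alpha F+\beta G$, $\alpha^2+\beta^2=1$. If $|\beta|\ge c/2$, choose
a state with $IF=Y$. Then $|(Y,F_1)|=|\beta|W\ge c^2/2$. If $|\beta|<c/2$,
choose a state with $F=Y$. Then
$|(Y,F_1)|\ge|\alpha|-|\beta|/c\ge\frac14\ge c^2/2$. In both cases
$|\Phi|\le1/c$, and (\ref{singular}) yields $\sigma_1/\sigma_2\le2/c^4$. The
matrices $A/\sqrt{\det A}$ thus form a bounded subgroup of ${\rm SL}(2,\R)$.
Such a subgroup lies in a conjugate of ${\rm SO}(2)$, which proves (I).

\medskip\noindent
{\it {\rm(II)} $\Gamma$ preserves an open convex cone $\Omega\subset V$ that
contains no straight line.}
\medskip

Call $(v,\xi)$ an observer if $\xi(v)=1$ and $W_{v\otimes\xi}>0$ on
$K\setminus\{0\}$. Observers form an open subset of the hypersurface
$\xi(v)=1$, and $\Gamma$ preserves this subset by Eq.~(\ref{covariance}). We
claim that $\xi(v')\ne0$ for any two observers $(v,\xi)$ and $(v',\xi')$.
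Suppose that $\xi(v')=0$. Put $a=v\otimes\xi+v'\otimes\xi'$, and choose a
covector $\zeta\ne0$ annihilating $v$ and $v'$. The nonzero form
$F=\xi\wedge\zeta$ obeys $a\cdot F=F$, while $\tr a=2$. Hence $W_a$ vanishes on
a state of $K$ containing this $F$. This is impossible, because $W_a$ is the
sum of two positive terms.

Now take the connected component of the set of observers that contains
$(\partial_t,dt)$. It is preserved by $\Gamma$, and $\xi(v')>0$ for any two of
its elements. Its vectors $v$ fill an open cone, and we let $\Omega$ be the
convex hull of this cone. Its covectors $\xi$ fill an open set and are positive
on $\Omega$. Therefore $\Omega$ contains no line, and (II) follows. We also see
that $\partial_t\in\Omega$ and that $dt$ is interior to the dual cone
$\Omega^*$.

\medskip\noindent
{\it {\rm(III)} $\fh$ contains no matrix of rank one.}
\medskip

Suppose that $a=u\otimes\kappa\in\fh$ is such a matrix. If $\kappa(u)=0$, the
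orbit $e^{ta}y=y+t\kappa(y)u$ of a generic $y\in\Omega$ is a line, contrary to
(II). We may therefore take $\kappa(u)=1$. Since $K$ is a cone, (I) allows us
to choose the accompanying $A$ proportional to $J$. Along a sequence
$t\to+\infty$ with $e^{tA}=1$, the states $e^{-t}(e^{ta})^*\Phi$ converge to
$\kappa\wedge i_u\Phi$, which thus belongs to $K$. Choose a covector $\zeta$
independent of $\kappa$ such that $dt$ lies in the span of $\kappa$ and
$\zeta$, and start from a state with $F=\kappa\wedge\zeta$. The limit is a
nonzero state of the form $(\kappa\wedge\zeta,\kappa\wedge\zeta')$. By
Eq.~(\ref{Wa}), its energy $W$ is proportional to
$dt\wedge\zeta\wedge\kappa\wedge\zeta'=0$. This contradicts (\ref{positive})
and proves (III).

Recall that the first prolongation $\fh^{(1)}$ consists of the symmetric
bilinear maps $q:V\times V\to V$ with $q(u,\cdot)\in\fh$ for all $u$. The
second, $\fh^{(2)}$, consists of the symmetric trilinear maps $r$ with
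$r(u,w,\cdot)\in\fh$ for all $u,w$.

\medskip\noindent
{\it {\rm(IV)} $\fh^{(2)}=0$. Either $\Omega$ is the future cone of a
Lorentzian metric $\eta$ on $V$, or $\dim\fh+\dim\fh^{(1)}\le5$.}
\medskip

We use the Koszul--Vinberg function \cite{Vinberg}, in a way familiar from the
theory of tube domains \cite{Kaup}:
\begin{equation}
f(y)=\ln\int_{\Omega^*}e^{-\kappa(y)}\,d\kappa\,,\qquad y\in\Omega\,.
\end{equation}
It is smooth, its Hessian $\langle u,w\rangle=f''(y)(u,w)$ is positive
definite, and $f(gy)=f(y)-\ln|\det g|$ for every automorphism $g$ of $\Omega$.
Define a commutative product on $V$ by
$\langle u\circ w,z\rangle=-\frac12f'''(y)(u,w,z)$. Both the scalar product and
$\circ$ depend on $y$. For $a\in\fh$ we have $f'(y)(ay)=-\tr a$.
Differentiating this twice, and using the special case $a=1$, we find
$f'(y)=-\langle y,\cdot\rangle$, $y\circ u=u$, and
\begin{equation}
\tr a=\langle y,ay\rangle,\quad
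\langle ay,u\rangle=\langle y,au\rangle,\quad
\langle au,w\rangle+\langle u,aw\rangle=2\langle(ay)\circ u,w\rangle.
\label{cone-identities}
\end{equation}
For $q\in\fh^{(1)}$ put $\tau_q(u)=\tr q(u,\cdot)$. Then
\begin{equation}
\langle q(y,y),u\rangle=\tau_q(u)\,,\qquad q(y,w)=q(y,y)\circ w\,.
\label{q-identities}
\end{equation}
The first relation follows from (\ref{cone-identities}), because
$\tau_q(u)=\langle y,q(y,u)\rangle$. The second is its derivative with respect
to $y$. If $q(y,y)$ vanishes at one $y\in\Omega$, then $\tau_q=0$, so $q(y,y)$
vanishes throughout $\Omega$ and $q=0$.

Let $r\in\fh^{(2)}$, and put $a=r(y,y,\cdot)$. Applied to
$q=r(u,\cdot,\cdot)$, Eq.~(\ref{q-identities}) shows that $a$ is a symmetric
operator and that
\begin{equation}
r(u,y,w)=(au)\circ w=u\circ(aw)\,.
\end{equation}
Vectors in different eigenspaces of $a$ therefore have zero product. If
$V_\lambda$ is an eigenspace with $\lambda\ne0$, multiplication by any
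$u\in V_\lambda$ is a symmetric operator that belongs to $\fh$ and vanishes on
$V_\lambda^\perp$. Multiplication by the $V_\lambda$ component of $y$ is the
projector onto $V_\lambda$. Since $1\in\fh$, (III) rules out
$\dim V_\lambda=1$ and $\dim V_\lambda=3$. If $\dim V_\lambda=2$, these
multiplications form a two-dimensional space, because $u\circ y=u$. Some
combination of one of them with the projector then has rank one, which is again
ruled out. Hence $r(y,y,u)=\lambda(y)u$ for all $y\in\Omega$. Polarization
gives $r(y,w,u)=\lambda(y,w)u$, and the symmetry in $u$ and $w$ forces $r=0$.

Suppose now that $\Omega$ is not Lorentzian. By (\ref{cone-identities}), the
stabilizer of $y$ in $\fh$ is a subalgebra of $\so(y^\perp)=\so(3)$. It cannot
be all of $\so(3)$, for then $\Omega$ would be a circular cone. Its dimension
is thus at most 1.

Next, $\fh y\ne V$. Otherwise the connected group generated by $\fh$ has an
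open orbit in $\Omega$. This group acts by isometries of the Hessian metric, so
the orbit is also closed and the action is transitive. Every homogeneous convex
cone of dimension four is linearly equivalent to the Lorentz cone, to $\R_+^4$,
or to the product of $\R_+$ and the three-dimensional Lorentz cone
\cite{Vinberg,Kaneyuki}. For $\R_+^4$, transitivity makes $\fh$ the algebra of
all diagonal matrices, contrary to (III). For the product, the automorphism
algebra is $\R1\oplus\R\pi\oplus\so(1,2)$, where $\pi$ is a projector of rank
one. The only subalgebra of dimension at least four that contains $1$ but not
$\pi$ is $\R1\oplus\so(1,2)$, and it is not transitive. We conclude that
$\dim\fh y\le3$ and $\dim\fh\le4$.

The space $Q=\{q(y,y):q\in\fh^{(1)}\}$ is isomorphic to $\fh^{(1)}$ and lies in
$\fh y$. It does not contain $y$. Indeed, $q(y,y)=y$ would give $q(u,y)=u$ for
all $u$, by Eq.~(\ref{q-identities}), and hence $\fh y=V$. Thus
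$\dim\fh^{(1)}\le2$.

It remains to exclude the case $\dim\fh=4$, $\dim Q=2$. In this case
$\dim\fh y=3$, and the stabilizer of $y$ rotates a plane in $y^\perp$. Since
$Q$ is invariant under the stabilizer and does not contain $y$, it must be that
plane. The common kernel of the forms $\tau_q$ is then $Q^\perp$, which is
two-dimensional and contains $y$. This kernel is invariant under $\fh$, so
$\dim\fh y\le2$. The contradiction completes the proof of (IV).

We can now count the symmetries. Let $\fs$ be the algebra of vector fields $X$
occurring in $\fg_x$, and let $\fk$ consist of the $A$ with $(0,A)\in\fg_x$. By
(I),
\begin{equation}
\dim\fg_x=\dim\fs+\dim\fk\,,\qquad\fk\subset\R1\oplus\R J\,.
\label{count}
\end{equation}
The dimension of the space of $m$-jets at $x$ of elements of $\fs$ is a bounded
lower semicontinuous function of $x$. These dimensions, for $m=0,1,2,3$, are
therefore locally constant on an open dense set. This is the set in our
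statement, and from now on $x$ belongs to it.

Denote by $\fs_m$ the space of Taylor terms of degree $m+1$ of those $X\in\fs$
that have no terms of lower degree at $x$. A symmetry whose vector field
vanishes at $x$ preserves $\C_x$, and hence $K$. Thus $\fs_0\subset\fh$. Choose
$X_i\in\fs$ whose $m$-jets form a basis of the available $m$-jets at $x$, and so
at all nearby points. Every $X\in\fs$ then obeys
\begin{equation}
j^mX=\sum_i f_i\,j^mX_i
\label{jets}
\end{equation}
near $x$, with smooth coefficients $f_i$. If $j^mX$ vanishes at $x$,
differentiation gives $j^m(\partial_\mu X)=\sum\partial_\mu f_i\,j^mX_i$ at
$x$. It follows that $\partial_\mu\fs_m\subset\fs_{m-1}$ for $m=0,1,2$. In
particular, $\fs_1\subset\fs_0^{(1)}$ and $\fs_2\subset\fh^{(2)}=0$.

The same $X_i$ therefore serve for $m=2$ and $m=3$. Differentiating
Eq.~(\ref{jets}) for $m=2$ and comparing with $m=3$, we get
$\sum\partial_\mu f_i\,j^2X_i=0$ near $x$. Hence the $f_i$ are constant, and
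\begin{equation}
\dim\fs=\dim\fs_{-1}+\dim\fs_0+\dim\fs_1\,.
\end{equation}
If $\Omega$ is not Lorentzian, (IV) gives $\dim\fg_x\le4+5+2=11$. If it is
Lorentzian, then $\fs_0\subset\co(1,3)=\R1\oplus\so(1,3)$, and $\fs_1$ consists
of special conformal generators
\begin{equation}
q_b(u,w)=\eta(b,u)w+\eta(b,w)u-\eta(u,w)b\,,\qquad b\in V\,.
\end{equation}
Hence $\dim\fg_x\le4+7+4+2=17$, which is the required bound.

Let us assume that $\dim\fg_x\ge12$. Then $\Omega$ is Lorentzian and
$\dim\fs\ge10$. The space $\fs_1$ is invariant under $\fs_0$, and there are
three possibilities.

If $\fs_1$ contains a $q_b$ with non-null $b$, the matrices $q_b(u,\cdot)$
generate $\co(1,3)$. Then $\fs_0=\co(1,3)$, $\fs_{-1}=V$, $\dim\fs_1=4$, and
$\dim\fs=15$.

If $\fs_1\ne0$ contains only null $b$, it is a line. Then
$\fs_0\subset\R1\oplus\fb$, where $\fb$ is the four-dimensional stabilizer of a
null direction in $\so(1,3)$. This forces $\fs_{-1}=V$, $\fs_0=\R1\oplus\fb$,
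and $\dim\fs=10$.

If $\fs_1=0$, then $\dim\fs_0\ge6$. Since $\so(1,3)$ is simple and has no
subalgebra of dimension five, $\fs_0\supset\so(1,3)$. Then $\fs_{-1}=V$, and
$\dim\fs$ is 10 or 11.

In every case $\fs$ is transitive near $x$, and its isotropy preserves the
conformal class of $\eta$. Its flows carry this class to a smooth invariant
conformal structure near $x$. The Weyl tensor at $x$ is invariant under $\fs_0$,
which contains either $1$ or $\so(1,3)$. It therefore vanishes at $x$ and, by
transitivity, near $x$. Thus there are Minkowski coordinates in which
$\fs\subset\so(2,4)$. We orient them like the basis in (\ref{positive}). A
replacement $G\to pG+p'F$ with $p>0$ preserves the positivity condition and
brings $\pm J$ to the generator of $G+iF\to e^{i\theta}(G+iF)$.

Consider first $\dim\fk=2$. The algebra $\fk=\R1\oplus\R J$ is its own
normalizer in $\mathfrak{gl}(2,\R)$, and it is an ideal of $\fg_x$. Hence every
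$A$ occurring in $\fg_x$ lies in $\fk$, and $(X,0)$ is a symmetry for every
$X\in\fs$. It follows that $\C_x=K$, and that this cone is invariant under
complex multiplication of $G+iF$ and under the group generated by $\fb$.

Every restricted Lorentz transformation $\Lambda$ is the product of an element
of that group and a spatial rotation. Thus (\ref{comparable}) gives
\begin{equation}
|\Lambda^*G|\le{\rm const}\cdot|\Lambda^*F|
\label{boost-bound}
\end{equation}
for all $\Lambda$ and all states. Choose a non-null $F\in U_x$ whose two
principal null directions differ from the direction fixed by $\fb$, and put
$G=\chi_x(F)$. Go to a frame in which ${\bf E}$ and ${\bf B}$ lie along the
third axis. Boosts along this axis fix $F$. By (\ref{boost-bound}) they keep
$G$ bounded, so ${\bf D}$ and ${\bf H}$ also lie along this axis. Therefore
$G=\varepsilon\,{}^*\!F+\vartheta F$ for some numbers $\varepsilon,\vartheta$.

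The energy of this state for the observer in (\ref{positive}) is $\varepsilon$
times the Maxwell stress tensor of $F$, evaluated on a future timelike vector
and a future timelike covector, up to a positive factor. Hence $\varepsilon>0$.
Since $ED+BH=\varepsilon(E^2+B^2)$, the state obeys Eq.~(\ref{n-law}) for some
$n$ with $n_1>0$.

A non-null state of $\C(n)$ is specified by an ordered pair of distinct null
directions and the nonzero complex number $E+iH$. The group of $\fb$ acts on
the sphere of null directions as the affine group of the complex plane. It is
thus transitive on pairs that avoid its fixed direction. The orbit of our state
under this group and complex multiplication is therefore dense in $\C(n)$, and
$\C(n)\subset\C_x$. But $\C_x$ has only one state over each point of $U_x$, so
$\chi_x$ is given by Eq.~(\ref{n-covariant}) at all non-null points of $U_x$.
Taking closures, we get $\C_x=\C(n)$. The conformal flows of $\fs$ carry this
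equality to nearby points. We have arrived at case (a).

Now let $\dim\fk\le1$. Then $\dim\fs$ is 11 or 15, and $\fs_0=\co(1,3)$. A
special conformal change of coordinates turns an element of $\fs$ that vanishes
at $x$ and has linear part $1$ into the dilatation. Commutation with the
dilatation then shows that $\fs$ is either the Poincar\'e algebra extended by
the dilatation or all of $\so(2,4)$. A Levi subalgebra of $\fg_x$ is simple, of
dimension 6 or 15, so it has $A=0$. The fields $X$ for which $(X,0)\in\fg_x$
form an ideal of $\fs$ containing a Levi subalgebra. This ideal includes the
Poincar\'e algebra, and it is all of $\fs$ when $\dim\fs=15$.

If $\dim\fs=15$, dilatation invariance makes the law homogeneous. Then
$\fk=\R1$, and we have case (b). If $\dim\fs=11$, the law is not homogeneous,
since a homogeneous Poincar\'e invariant law is conformally invariant. Then
$\fk$ is spanned by some $\alpha1+J$, and we have case (c).

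For the converse, note that every Poincar\'e invariant law has an eleventh
symmetry, the dilatation combined with the rescaling that restores the
components of $\Phi$. The properties in (a), (b), and (c) thus supply at least
17, 16, and 12 symmetries, respectively, and the classification just proved
allows no more. This completes the proof.

Which of the laws $\C(n)$ come from a Lagrangian? The one-form
${\bf D}\cdot d{\bf E}-{\bf H}\cdot d{\bf B}$ must be closed. On fields along
the third axis, Eq.~(\ref{n-solved}) gives
\begin{equation}
D\,dE-H\,dB=d\left(\frac{|n|^2E^2-B^2}{2n_1}\right)
+\frac{n_2}{n_1}\,(E\,dB-B\,dE)\,,
\end{equation}
so $n$ must be real. For $n=e^\gamma$, Eq.~(\ref{n-covariant}) is the
constitutive law of
\begin{equation}
{\cal L}=-\frac12\,{\cal S}\cosh\gamma
+\frac12\sqrt{{\cal S}^2+{\cal P}^2}\,\sinh\gamma\,.
\label{ModMax}
\end{equation}
Hence \emph{a Lagrangian law obeying {\rm(\ref{positive})} that has more than
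sixteen symmetries at a generic point is locally the ModMax theory
{\rm(\ref{ModMax})} on a conformally flat spacetime}, up to normalization and a
theta term. Maxwell's theory is the case $\gamma=0$.

We are not aware of an earlier appearance of the laws with nonreal $n$. They
cannot be dismissed on the grounds of complex or superluminal wave speeds. By
symmetry, any constant non-null background can be taken to have ${\bf B}=0$ and
${\bf E}$ along the third axis. Then $\varepsilon=|n|^2/n_1$ and
$\vartheta=n_2/n_1$. Let $({\bf e},{\bf b})$ be the components of $\delta F$,
and $({\bf d},{\bf h})$ those of the closed form
$(\delta G-\vartheta\,\delta F)/\varepsilon$. Transverse variations do not
change ${\cal S}$ or ${\cal P}$ to first order, and longitudinal ones obey
Eq.~(\ref{n-solved}). Thus
\begin{equation}
{\bf d}_\perp={\bf e}_\perp\,,\quad{\bf h}_\perp={\bf b}_\perp\,,\quad
d_3=e_3-\frac{2n_2}{|n|^2}\,b_3\,,\quad h_3=\frac{b_3}{|n|^2}\,.
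\end{equation}
The field equations imply
$(\partial_t^2-\partial_3^2)\,b_3=(\partial_1^2+\partial_2^2)\,h_3$, and they
reduce to Maxwell's equations if $b_3=0$. Every plane wave therefore obeys
\begin{equation}
\omega^2={\bf k}^2\qquad{\rm or}\qquad
\omega^2=k_3^2+\frac{{\bf k}_\perp^2}{|n|^2}\,.
\end{equation}
All frequencies are real, and no wave is superluminal if $|n|\ge1$. For real
$n$ we recover the dispersion relations and the condition $\gamma\ge0$ of
Ref.~\cite{Bandos}.

The other two cases also occur. An example of (b) is
${\cal L}=-\frac12{\cal S}+\delta\,({\cal S}^4+{\cal P}^4)^{1/4}$ with small
$\delta\ne0$, and the Born--Infeld theory is an example of (c). Suppose that a
law of type (c) has a weak-field limit, in the sense that for each $F\in U_x$
the quotient $\chi_x(tF)/t$ is defined for small $t>0$ and converges as
$t\to0$. If $\alpha\ne0$, the transformation with $\theta=2\pi$ is a nontrivial
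rescaling. Iterating it shows that $\chi_x$ equals its weak-field limit, so the
law is homogeneous, contrary to (c). Hence $\alpha=0$. Among laws with a
weak-field limit, twelve symmetries thus characterize the nonconformal
Poincar\'e invariant theories with ordinary duality invariance, which in the
Lagrangian case were studied in Refs.~\cite{GZ,GR}.

It remains to justify the definition (\ref{symmetry}). Suppose that $\chi$ is
smooth in $x$ and $F$ on some open set, and that $\chi'=\partial\chi/\partial F$
has no real eigenvalue there. The latter is true whenever the linearized law
has positive energy, since $W$ vanishes if $\delta G$ is proportional to
$\delta F$. Following Harrison and Estabrook \cite{Harrison}, regard $dF$ and
$dG$ as three-forms on the ten-dimensional graph of $\chi$. A point symmetry is
any vector field $Z$ on this graph whose Lie derivative preserves their span.
It may, in principle, mix coordinates and fields nonlinearly.

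A vector $w$ is tangent to a fiber if and only if $(i_w\Theta)^3=0$ for all
$\Theta$ in the span. Indeed, for such $w$ the two-form $i_w\Theta$ involves
only the four $dx^\mu$. If instead $w$ projects to $\partial_0$, then
$(i_wdF)^3$ contains the nonzero term $\prod_{i=1}^3dF_{0i}\wedge dx^i$. Thus
$Z$ preserves the fibers and projects to a vector field $X$ on $M$.

Write $L_Z\,dF=\alpha\,dF+\beta\,dG$, so that
$d\alpha\wedge dF+d\beta\wedge dG=0$. Contract this with two vertical vectors
$\delta F$ and $w$, where $\delta F\ne0$ is annihilated by $d\alpha$ and
$d\beta$. We obtain $d\alpha(w)\,\delta F+d\beta(w)\,\chi'\delta F=0$. Since
$\chi'$ has no real eigenvalue, $\alpha$ and $\beta$ depend only on $x$.
Contraction with a single vertical vector now gives
\begin{equation}
d\alpha\wedge\delta F+d\beta\wedge\chi'\delta F=0\quad\hbox{for all }\delta F\,.
\end{equation}
Wedging with $d\beta$ shows that $d\alpha$ and $d\beta$ are linearly dependent.
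Every nonzero combination of $1$ and $\chi'$ is invertible, so both must
vanish. The same argument applies to $L_Z\,dG$. Hence $L_Z\Phi-A\Phi$ is closed
for some constant matrix $A$. It involves only the $dx^\mu$, so it is locally a
pair $\Psi(x)$ of closed two-forms on $M$. Every point symmetry is therefore of
the kind we have counted, combined with a shift $\delta\Phi=\Psi(x)$. Shifts
displace the zero field. They must be excluded from any such count, because the
superposition principle gives infinitely many of them in a linear theory.

The hypotheses on $\chi$ cannot simply be dropped. The law $G=F$, for which
$W=0$, admits all diffeomorphisms. Euclidean Maxwell theory has 17 symmetries
and is not of the form $\C(n)$. The Bia{\l}ynicki-Birula theory \cite{BB},
which is conformal, homogeneous, and ${\rm SL}(2,\R)$ invariant, has at least
19, but admits only null $F$. Our result is also local. It does not address
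laws that depend on derivatives of the field, or nonlocal and higher-order
symmetries. Within these limits, the conformal and duality conditions imposed
in Refs.~\cite{Bandos,Kosyakov,Ayon} are consequences of maximal symmetry, and
so is the Lorentzian conformal metric needed to state them. The variational
principle is an independent requirement, and its only effect on the most
symmetric laws is to make $n$ real.

\begin{thebibliography}{99}

\bibitem{Bateman} H.~Bateman, Proc. London Math. Soc. {\bf 8} (1910) 223.

\bibitem{Cunningham} E.~Cunningham, Proc. London Math. Soc. {\bf 8} (1910) 77.

\bibitem{Rainich} G.~Y.~Rainich, Trans. Amer. Math. Soc. {\bf 27} (1925) 106.

\bibitem{Bandos} I.~Bandos, K.~Lechner, D.~Sorokin, and P.~K.~Townsend,
A non-linear duality-invariant conformal extension of Maxwell's equations,
Phys. Rev. D {\bf 102} (2020) 121703; arXiv:2007.09092.

\bibitem{BB} I.~Bia{\l}ynicki-Birula, Nonlinear electrodynamics: Variations on
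a theme by Born and Infeld, in {\it Quantum Theory of Particles and Fields},
eds. B.~Jancewicz and J.~Lukierski (World Scientific, 1983), p.~31.

\bibitem{Kosyakov} B.~P.~Kosyakov, Nonlinear electrodynamics with the maximum
allowable symmetries, Phys. Lett. B {\bf 810} (2020) 135840; arXiv:2007.13878.

\bibitem{Ayon} E.~Ay\'on-Beato, D.~Flores-Alfonso, and M.~Hassaine,
Nonlinearly charging the conformally dressed black holes preserving duality and
conformal invariance, arXiv:2404.08753.

\bibitem{Fushchich} W.~I.~Fushchich and I.~M.~Tsifra, On the symmetry of the
nonlinear equations of electrodynamics, Theor. Math. Phys. {\bf 64} (1985) 703.

\bibitem{Duplij} S.~Duplij, G.~A.~Goldin, and V.~M.~Shtelen, On Lagrangian and
non-Lagrangian conformal-invariant nonlinear electrodynamics, arXiv:1905.01927.

\bibitem{Delphenich} D.~H.~Delphenich, Symmetries and pre-metric
electromagnetism, arXiv:gr-qc/0508035.

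\bibitem{Obukhov} Yu.~N.~Obukhov and F.~W.~Hehl, Spacetime metric from linear
electrodynamics, Phys. Lett. B {\bf 458} (1999) 466.

\bibitem{Lammerzahl} C.~L\"ammerzahl and F.~W.~Hehl, Riemannian light cone from
vanishing birefringence in premetric vacuum electrodynamics, Phys. Rev. D
{\bf 70} (2004) 105022.

\bibitem{Itin} Y.~Itin and F.~W.~Hehl, Is the Lorentz signature of the metric
of spacetime electromagnetic in origin?, Ann. Phys. {\bf 312} (2004) 60.

\bibitem{Kruglikov} B.~Kruglikov and D.~The, The gap phenomenon in parabolic
geometries, J. Reine Angew. Math. {\bf 723} (2017) 153.

\bibitem{Vinberg} E.~B.~Vinberg, The theory of convex homogeneous cones,
Trans. Moscow Math. Soc. {\bf 12} (1963) 340.

\bibitem{Kaup} W.~Kaup, Y.~Matsushima, and T.~Ochiai, On the automorphisms and
equivalences of generalized Siegel domains, Amer. J. Math. {\bf 92} (1970) 475.

\bibitem{Kaneyuki} S.~Kaneyuki and T.~Tsuji, Classification of homogeneous
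bounded domains of lower dimension, Nagoya Math. J. {\bf 53} (1974) 1.

\bibitem{GZ} M.~K.~Gaillard and B.~Zumino, Duality rotations for interacting
fields, Nucl. Phys. B {\bf 193} (1981) 221.

\bibitem{GR} G.~W.~Gibbons and D.~A.~Rasheed, Electric-magnetic duality
rotations in nonlinear electrodynamics, Nucl. Phys. B {\bf 454} (1995) 185.

\bibitem{Harrison} B.~K.~Harrison and F.~B.~Estabrook, Geometric approach to
invariance groups and solution of partial differential systems, J. Math. Phys.
{\bf 12} (1971) 653.

\end{thebibliography}
\end{document}
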